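# A square-root proof of the Jungers–Blondel theorem on the finiteness property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jungers and Blondel proved that all finite sets of nonnegative rational matrices have the finiteness property if and only if all pairs of $\{0,1\}$-matrices do. They proved the same for rational matrices and pairs of $\{0,\pm1\}$-matrices. We derive both statements from one identity for $2\times2$ block matrices. The idea is that any $k^2$ integer matrices have a "square root" consisting of $k$ matrices with entries in $\{0,\pm1\}$. A variant of the construction gives a reduction of polynomial size.

## 1. The theorem and previous work

Let $\Sigma$ be a finite nonempty set of real $n\times n$ matrices, and let $\Sigma^t$ be the set of products of $t$ of its elements. Write $r(A)$ for the spectral radius of $A$ and $\|A\|$ for its largest absolute row sum. The *joint spectral radius* of $\Sigma$ is

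$$\rho(\Sigma)=\lim_{t\to\infty}\ \max_{A\in\Sigma^t}\|A\|^{1/t}.$$

The limit exists by submultiplicativity and does not depend on the norm. A product $A\in\Sigma^t$, with $t\ge1$, is *optimal* if $r(A)=\rho(\Sigma)^t$. The set $\Sigma$ has the *finiteness property* if it has an optimal product. A *binary* matrix has entries in $\{0,1\}$, and a *sign* matrix has entries in $\{0,1,-1\}$.

Lagarias and Wang [5] conjectured that every finite set of real matrices has the finiteness property, and Bousch and Mairesse [1] disproved this. For rational matrices, Jungers and Blondel proved the following reduction. It is the main result (Theorem 4) of [4].

**Theorem 1 (Jungers–Blondel).**

(a) *All finite sets of nonnegative rational matrices have the finiteness property if and only if all pairs of binary matrices do.*

(b) *All finite sets of rational matrices have the finiteness property if and only if all pairs of sign matrices do.*

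### The known proof

The simplest earlier proof I know is the original one [4]; see also [3, Chapter 4]. After clearing denominators, it uses two different constructions, each with its own analysis.

1. **From integer to binary entries** [4, Theorem 2]. The matrices are read as weighted graphs and each vertex is split into copies. An induction on path counts gives an identity between norms of products. This step must then be adapted to signed entries.
2. **From $m$ matrices to two** [4, Theorem 3]. The set is encoded in two $(2m-1)\times(2m-1)$ block matrices. One classifies the paths in two auxiliary graphs, bounds the growth of products from above and below, and decodes an optimal product of the pair into one of the original set.

Hare, Morris and Sidorov [2, §3] analyse the second construction in detail and extend the decoding to nonperiodic extremal sequences. Varney and Morris [7, §4] use a simpler pair, a block cyclic shift and a block diagonal matrix, for a different question about sets with $\rho=1$. In their setting the shift is always an optimal product, so that pair does not detect the finiteness property.

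### What is new

Section 2 proves both parts of Theorem 1 from one short lemma. The simplifications are these.

- One $2\times2$ block construction replaces both constructions above. It reduces the entries and the number of matrices at once, and signs need no separate argument.
- There are no graphs or paths to analyse. Every product of even length can be decoded, by moving one factor from its front to its back.
- The upper estimate for the growth of the new products is not needed. The only norm comparison is that a block of a matrix has norm at most that of the whole matrix.

Section 3 is not needed for Theorem 1. It shows that the method also gives an equivalence for each individual set, as the constructions of [4] do. It does so with matrices whose order is polynomial in the bit length of the input, whereas the order in [4] is exponential in the bit length of the entries.

The ingredients have precedents. Passing between $XY$ and $YX$ is Williams's elementary equivalence from symbolic dynamics [8], [6, Chapter 7], where the matrix $\left(\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right)$ is a standard device. The factorization (1) below is, up to transposition, a matrix form of the vertex splitting in [4]. The new step is to factor a $k\times k$ array containing the whole set, and then to iterate.

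## 2. Proof of Theorem 1

We use Gelfand's formula $r(A)=\lim_s\|A^s\|^{1/s}$ and two elementary facts.

**(F1)** If $A\in\Sigma^t$, then $r(A)\le\rho(\Sigma)^t$. This follows from Gelfand's formula, because $A^s\in\Sigma^{st}$.

**(F2)** If $U$ is $N\times n$ and $V$ is $n\times N$, then $r(UV)=r(VU)$. Indeed, if $UVx=\lambda x\neq0$, then $Vx\ne0$ and $VU(Vx)=\lambda Vx$. By symmetry, $UV$ and $VU$ have the same nonzero eigenvalues.

**Lemma 2.** *If every set of at most $k$ sign matrices has the finiteness property, then so does every set $\Sigma$ of at most $k^2$ integer matrices. The same holds with "binary" and "nonnegative integer" in place of "sign" and "integer".*

*Proof.* List the elements of $\Sigma$ as $A_{ij}$, $1\le i,j\le k$, with repetitions if necessary. Let $n$ be their order, and form the $kn\times kn$ block matrix $M=(A_{ij})$.

An integer $x$ is a sum of $|x|$ copies of $\operatorname{sgn}x$. So $M$ is a sum of sign matrices $C_1,\dots,C_q$, which can be taken binary if $M$ is nonnegative. Thus

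$$M=XY,\qquad X=\begin{pmatrix}C_1&\cdots&C_q\end{pmatrix},\qquad Y=\begin{pmatrix}I\\ \vdots\\ I\end{pmatrix}.\tag{1}$$

Cut $X$ into horizontal strips $X_1,\dots,X_k$ of $n$ rows each, and $Y$ into vertical strips $Y_1,\dots,Y_k$ of $n$ columns each. Then $A_{ij}=X_iY_j$. Put

$$B_i=\begin{pmatrix}0&X_i\\Y_i&0\end{pmatrix},\qquad \Gamma=\{B_1,\dots,B_k\}.\tag{2}$$

The $B_i$ are square sign matrices, and they are binary if $\Sigma$ is nonnegative. Since $B_iB_j=\operatorname{diag}(X_iY_j,\,Y_iX_j)$, the elements of $\Gamma^{2t}$ are the matrices

$$B_{i_1}B_{j_1}\cdots B_{i_t}B_{j_t}=\begin{pmatrix}P&0\\0&Q\end{pmatrix},\qquad
\begin{aligned}P&=X_{i_1}Y_{j_1}\cdots X_{i_t}Y_{j_t},\\ Q&=Y_{i_1}X_{j_1}\cdots Y_{i_t}X_{j_t}.\end{aligned}\tag{3}$$

As the indices vary, $P$ runs through exactly $\Sigma^t$. Hence $\rho(\Gamma)^2\ge\rho(\Sigma)$.

By hypothesis, there is an optimal product $W\in\Gamma^t$ for some $t$. Write $W^2$ in the form (3). Moving the first factor of $Q$ to the end gives

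$$P'=(X_{j_1}Y_{i_2})(X_{j_2}Y_{i_3})\cdots(X_{j_t}Y_{i_1})\in\Sigma^t,$$

and $r(P')=r(Q)$ by (F2). Therefore

$$\max\{r(P),r(P')\}=r(W^2)=\rho(\Gamma)^{2t}\ge\rho(\Sigma)^t.$$

By (F1), equality holds. So $P$ or $P'$ is an optimal product for $\Sigma$. ∎

*Proof of Theorem 1.* The "only if" statements are immediate.

Suppose that all pairs of sign matrices have the finiteness property. One-element sets have it by Gelfand's formula. So by Lemma 2, all sets of at most $4$ integer matrices have it. Sign matrices are integer matrices, so the lemma applies again and gives the property for sets of at most $16$ integer matrices, then $256$, and so on. Hence all finite sets of integer matrices have the finiteness property.

A finite set of rational matrices becomes a set of integer matrices on multiplication by a common denominator $d>0$. This multiplies both sides of $r(A)=\rho(\Sigma)^t$ by $d^t$, so it does not affect the finiteness property. This proves (b). The same argument with the second statement of Lemma 2 proves (a). ∎

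**Example.** For four sign matrices $A_{11},A_{12},A_{21},A_{22}$ we can take $q=1$, and the pair is

$$B_1=\begin{pmatrix}0&A_{11}&A_{12}\\ I&0&0\\0&0&0\end{pmatrix},\qquad
B_2=\begin{pmatrix}0&A_{21}&A_{22}\\0&0&0\\ I&0&0\end{pmatrix}.$$

The upper left block of $B_iB_j$ is $A_{ij}$. This pair has order $3n$, while the pair of [4] has order $7n$.

## 3. Complement: individual sets and polynomial size

Let $\Sigma$ consist of $m$ integer $n\times n$ matrices with entries of absolute value at most $h$. The constructions of [4] give a pair $\Gamma$ of order $(2m-1)nh$ with $\rho(\Gamma)^m=\rho(\Sigma)$, which has the finiteness property exactly when $\Sigma$ does. Square roots give a statement of the same kind. Our bound is quadratic in $m$, but it replaces $h$ by a power of $\log h$.

**Theorem 3.** *Let $\Sigma,m,n,h$ be as above, with $h\ge2$. There are a pair $\Gamma$ of sign matrices of order at most $25\,m^2n(\log_2h)^3$ and a power of two $L$ such that:*

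- *$\rho(\Gamma)^L=\rho(\Sigma)$;*
- *$\Gamma$ has the finiteness property if and only if $\Sigma$ does;*
- *the matrices in $\Gamma$ are binary if those in $\Sigma$ are nonnegative.*

*Proof.* Arrange a set $\Sigma$ in a $k\times k$ block matrix $M$ as before. Take *any* factorization $M=XY$, where $X$ has $N$ columns, and define $\Gamma$ by (2). Call this a *step*. The new matrices have order $n+N$, and their nonzero entries come from $X$ and $Y$.

The proof of Lemma 2 applies unchanged to any step. It shows that $\rho(\Gamma)^2\ge\rho(\Sigma)$, and that the finiteness property passes from $\Gamma$ to $\Sigma$.

For the converses, let $t\ge2$. The block $Q$ in (3) equals $Y_{i_1}AX_{j_t}$ for some $A\in\Sigma^{t-1}$. With $c=\max_{i,j}\|Y_i\|\,\|X_j\|$, this gives

$$\max_{B\in\Gamma^{2t}}\|B\|\le\max\Big\{\max_{A\in\Sigma^t}\|A\|,\ \ c\max_{A\in\Sigma^{t-1}}\|A\|\Big\}.$$

Taking $t$-th roots and letting $t\to\infty$ yields $\rho(\Gamma)^2\le\rho(\Sigma)$. Next, if $P\in\Sigma^t$ is optimal, then a product (3) with upper left block $P$ has spectral radius at least $\rho(\Sigma)^t=\rho(\Gamma)^{2t}$, so it is optimal by (F1).

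Thus each step takes the square root of $\rho$ and preserves the finiteness property in both directions. It remains to choose the steps. All the choices below preserve nonnegativity.

*Reducing the number of matrices.* Let $a\ge0$ be the least integer with $m\le2^{2^a}$. Perform $a$ steps with $X=M$ and $Y=I$, taking $k=2^{2^j}$ for $j=a-1,\dots,0$. The result has at most two matrices, with entries still bounded by $h$. Each step multiplies the order by $1+k$, so the total factor is

$$\prod_{j=0}^{a-1}\big(1+2^{2^j}\big)=2^{2^a}-1\le m^2.$$

*Reducing the entries.* From now on take $k=2$, repeating matrices to fill $M$. Suppose the entries of $M$ have absolute value at most $p^2$, where $p\ge2$ is an integer. Divide their absolute values by $p$ with remainder, and keep their signs. This gives

$$M=R+pS=\begin{pmatrix}R&S\end{pmatrix}\begin{pmatrix}I\\ pI\end{pmatrix},$$

where both factors have integer entries of absolute value at most $p$. The corresponding step multiplies the order by $5$.

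Let $b\ge0$ be the least integer with $h\le2^{2^b}$. After $b$ such steps, with $p=2^{2^j}$ for $j=b-1,\dots,0$, all entries have absolute value at most $2$. One last step, using (1) with $q=2$, multiplies the order by $5$ again and gives two sign matrices. They are distinct because $Y_1\ne Y_2$.

We obtain $L=2^{a+b+1}$, and the final order is at most $5^{b+1}m^2n$. Finally, $5^{b-1}\le(\log_2h)^3$. This is clear if $b=0$, and otherwise follows from $2^{b-1}<\log_2h$. ∎
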